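\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

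\title[Finite-order exponential mixing without the CLT]{Finite-order exponential mixing without the central limit theorem: a construction from white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A25, 37D20, 60F05, 60G10}
\keywords{Multiple mixing, CLT, tuplewise independence, white noise, horseshoe, physical measure}

\begin{document}

\begin{abstract}
Bassols Cornudella and Castro showed that a smooth surface diffeomorphism can be exponentially mixing of any prescribed order $R$ while a smooth observable violates the central limit theorem along every subsequence. We give a short proof of their three main theorems, including the realisations by a linear Anosov map and by a physical measure. Our symbolic process is the sign of a Gaussian white noise in which groups of $2R+2$ randomly placed Haar-type coefficients have been made dependent. The scales are sampled independently, there is no recursion, and one product formula gives all finite-dimensional distributions. The formula also yields exponential mixing of order $2R+1$, so $2R+2$ is exactly the first order at which it fails.
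\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that $T:M\to M$ preserves a probability measure $\mu$. Birkhoff's theorem describes the sums $S_nf:=\sum_{i=0}^{n-1}f\circ T^i$ to first order. Their fluctuations are the subject of the central limit theorem (CLT), which is said to hold for a centred observable $f$ if $S_nf/\sqrt n$ converges in distribution to a Gaussian law.

One expects a CLT when distant observations are nearly independent. For times $0\le n_1<\dots<n_s$, let $\Delta(\mathbf n):=\min_{i<s}(n_{i+1}-n_i)$. The system is \emph{exponentially mixing of order $s$} for a normed space $\mathcal B$ of observables if there are $C,c>0$ with
\begin{equation}\label{eq:mixing}
\left|\mu\Big(\prod_{i=1}^s f_i\circ T^{n_i}\Big)-\prod_{i=1}^s\mu(f_i)\right|\le Ce^{-c\Delta(\mathbf n)}\prod_{i=1}^s\|f_i\|_{\mathcal B}
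\end{equation}
for all such times and all $f_1,\dots,f_s\in\mathcal B$. Bj\"orklund and Gorodnik~\cite{BG} derived the CLT from the validity of \eqref{eq:mixing} for every $s$. Bassols Cornudella and Castro~\cite{BCC} recently proved that finitely many orders never suffice, even for a linear Anosov map or for a physical measure. The purpose of this paper is to prove their results by a simpler construction. Like~\cite{BCC}, it leaves open the case of a smooth invariant measure, raised in~\cite{DDKN,DKRH}.

\subsection{Tuplewise independent processes without a CLT}
Janson~\cite{Janson} found stationary pairwise independent sequences for which the CLT fails. Pruss~\cite{Pruss} treated every finite order of independence, and Bradley and Pruss~\cite{BP} made these examples stationary; see also~\cite{Bradley,Nguyen}. The mechanism in~\cite{BP} is to fix an even number $L$ and, at every scale, to force the signs of $L$ block sums to have product $-1$. Any $L-1$ blocks remain independent, but the $L$-th moment of the normalised sum drops below the Gaussian value.

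The contribution of~\cite{BCC} is to combine this mechanism with exponential mixing. There the blocks form nested random partitions of $\Z$, built inductively from the finitely dependent colourings of Holroyd and Liggett~\cite{HL}. Each block receives a law defined recursively from the laws of its children. As the children are irregular, a Hahn--Banach argument is needed to find a substitute for the sign of a block sum. The process is then obtained by showing that the marginals stabilise as the level grows.

\subsection{A linear construction}
We keep the sign constraint and the moment deficit of~\cite{BP}, and the passage from independent windows to exponential mixing used in~\cite{BCC}. The difference is that we impose the constraint on coefficients of a Gaussian white noise and take signs only at the end. Different scales are then simply added together. This removes the colourings, the nested partitions, the recursion, the Hahn--Banach step and the stabilisation argument. Their place is taken by a Bessel inequality (Lemma~\ref{lem:bessel}) and an explicit characteristic function (Proposition~\ref{prop:formula}). The order of mixing obtained rises from $R$ to $2R+1$.

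Non-Gaussian vectors whose proper marginals are all Gaussian are classical. F\"ollmer, Wu and Yor~\cite{FWY} constructed non-Brownian processes with Brownian marginals up to a given order. Parthasarathy~\cite{Par} added independent vectors of this kind to obtain a stationary sequence with Gaussian marginals up to a given order. His sequence is finitely dependent, so it obeys the CLT. We use such vectors at all scales simultaneously.

Our passage from the shift to surfaces follows the plan of~\cite{BCC}. For the torus we use Vershik's coding by homoclinic points (see~\cite{SV}). For the physical measure we shorten the argument in the appendix of~\cite{BCC}, which descends from work of Colli and Vargas~\cite{CV} and of Kiriki, Li, Nakano, Soma and Vargas~\cite{KLNSV}. No result of~\cite{BCC} is assumed.

\subsection{Organisation of the paper}
Part~\ref{part:dyn} states Theorems~\ref{thm:A} and~\ref{thm:B} and deduces them from the symbolic Theorem~\ref{thm:C}. Part~\ref{part:prob} proves Theorem~\ref{thm:C}. The process is built in Sections~\ref{sec:haar} and~\ref{sec:process}, its mixing is established in Section~\ref{sec:mixing}, and its correlations of order $2R+2$ are computed in Section~\ref{sec:failure}. Appendix~\ref{app} constructs the diffeomorphism needed for Theorem~\ref{thm:B}.

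\part{Dynamical realisations}\label{part:dyn}

\section{Main results}\label{sec:results}

Let $\sigma$ be the left shift on $\Sigma:=\{-1,1\}^{\Z}$. A \emph{two-symbol horseshoe} for a diffeomorphism $T$ is a hyperbolic set $\Lambda$ on which $T$ is topologically conjugate to $\sigma$.\footnote{Such a set is locally maximal. An orbit that stays near $\Lambda$ is shadowed by an orbit in $\Lambda$, because the shift has the shadowing property, and hyperbolicity forces the two orbits to coincide.} We put $\|f\|_{\C^1}:=\|f\|_\infty+\|Df\|_\infty$, and we count point masses among the Gaussian laws. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are those of~\cite{BCC}, with mixing of order $R$ strengthened to order $2R+1$.

\subsection{Linear Anosov realisation}
In the first realisation only the measure depends on $R$.

\begin{maintheorem}\label{thm:A}
Let $A(x,y)=(2x+y,x+y)$ act on $M=\T^2$. One can find $k_0\ge2$, a two-symbol horseshoe $\Lambda$ for $T=A^{k_0}$ and a real $f_0\in\C^\infty(M)$ such that, for each integer $R\ge2$, some $T$-invariant probability measure $\mu$ satisfies the following.
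\begin{enumerate}
\item The support of $\mu$ is $\Lambda$.
\item $(T,\mu)$ is exponentially mixing for $\C^1(M)$ of every order $2\le s\le2R+1$.
\item Any $2R+1$ of the variables $f_0\circ T^i$, $i\in\Z$, are independent and uniform on $\{-1,1\}$.
\item No subsequence of $S_nf_0/\sqrt n$ converges in distribution to a Gaussian law.
\item The same is true of $S_n(g-\mu(g))/\sqrt n$ for all $g$ in a $\C^1$ neighbourhood of $f_0$.
\item There are $c,C>0$ such that every large $N$ admits times $0\le n_1<\dots<n_{2R+2}<N$ with
\[
\Delta(\mathbf n)\ge\frac NC\qquad\text{and}\qquad\left|\mu\Big(\prod_{i=1}^{2R+2}f_0\circ T^{n_i}\Big)\right|\ge cN^{-R-1}.
\]
In particular, exponential mixing of order $2R+2$ fails for $\C^1(M)$.
\end{enumerate}
The neighbourhood in \textup{(v)} contains a real trigonometric polynomial.
\end{maintheorem}

\subsection{Physical realisation}
An invariant measure is \emph{physical} if it describes the time averages of all continuous observables on a set of initial points of positive volume.

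\begin{maintheorem}\label{thm:B}
Let $M$ be a nonempty compact smooth surface without boundary and let $R\ge2$ be an integer. There are a $\C^\infty$ diffeomorphism $T$ of $M$, a two-symbol horseshoe $\Lambda$, an invariant probability measure $\mu$ and a real $f_0\in\C^\infty(M)$ satisfying items \textup{(i)--(vi)} of Theorem~\ref{thm:A}. In addition, some nonempty open set $W\subset M$ satisfies
\begin{equation}\label{eq:basin}
\lim_{n\to\infty}\,\sup_{y\in W}\Big|\frac1nS_ng(y)-\mu(g)\Big|=0\qquad\text{for every }g\in\C^0(M),
\end{equation}
so that $\mu$ is physical.
\end{maintheorem}

\section{Dynamical realisations under Theorem~\ref{thm:C}}\label{sec:realisations}

\subsection{The symbolic theorem}
Write $Z_i(\omega):=\omega_i$ and $S_n:=Z_0+\dots+Z_{n-1}$. For $0<\theta<1$, let $d_\theta(\omega,\omega'):=\theta^{\min\{|i|:\,\omega_i\ne\omega_i'\}}$, and let $\mathcal F_\theta$ be the space of $d_\theta$-Lipschitz functions on $\Sigma$, with norm $\|F\|_\theta:=\|F\|_\infty+\Lip(F)$. Intervals of $\Z$ are finite and nonempty, and $|I|$ is the number of points of $I$.

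\begin{maintheorem}\label{thm:C}
Let $R\ge2$ be an integer and $L:=2R+2$. The shift has an invariant Borel probability measure $\nu$ of full support for which the following hold.
\begin{enumerate}
\item Any $L-1$ of the coordinates $Z_i$ are independent and uniform on $\{-1,1\}$.
\item There is $K<\infty$ with the following property. If $2\le s\le L-1$ and the intervals $I_1,\dots,I_s$ are at mutual distances greater than $K\max_a|I_a|$, then the vectors $(Z_j)_{j\in I_a}$, $1\le a\le s$, are jointly independent.
\item For each $0<\theta<1$, $(\sigma,\nu)$ is exponentially mixing for $\mathcal F_\theta$ of every order $2\le s\le L-1$.
\item There is $\delta>0$ such that $\E(S_n/\sqrt n)^L\le(L-1)!!-\delta$ for all large $n$. No subsequence of $S_n/\sqrt n$ converges in distribution to a Gaussian law.
\item There are $c,C>0$ such that every large $N$ admits times $0\le n_1<\dots<n_L<N$ with $\Delta(\mathbf n)\ge N/C$ and $-\E[Z_{n_1}\cdots Z_{n_L}]\ge cN^{-L/2}$. In particular, exponential mixing of order $L$ fails for every $\mathcal F_\theta$.
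\end{enumerate}
\end{maintheorem}

\subsection{Stability of the failure of the CLT}
The next lemma does not depend on Theorem~\ref{thm:C}. It excludes Gaussian limits for a sequence with a moment deficit and for its small perturbations at the same time. The unperturbed case is the argument of~\cite{BP,BCC}.

\begin{lemma}\label{lem:stable}
Given an even $L\ge4$ and $\delta>0$, there is $\eta>0$ with the following property. If real random variables $X_n,X_n'$ satisfy
\[
\E X_n=0,\qquad\E X_n^2=1,\qquad\E X_n^L\le(L-1)!!-\delta,\qquad\|X_n'-X_n\|_{L^2}\le\eta
\]
for all large $n$, then no subsequence of $X_n'$ converges in distribution to a Gaussian law.
\end{lemma}

\begin{proof}
Let $\zeta$ be a standard Gaussian variable. Choose $B$ so large that $v(x):=\min\{x^L,B\}$ satisfies $\E v(\zeta)\ge(L-1)!!-\delta/2$, and take $\eta<\delta/(6\Lip v)$.

Suppose that a subsequence of $X_n'$ converges in distribution to $m+\tau\zeta$, with $\tau\ge0$. By tightness, $(X_n,X_n')$ converges in distribution along a further subsequence to some $(X,X')$. Uniform integrability gives $\E X=0$ and $\E X^2=1$. Fatou's lemma gives $\E X^L\le(L-1)!!-\delta$ and $\|X'-X\|_{L^2}\le\eta$. Comparing the means and standard deviations of $X$ and $X'$, we get $|m|\le\eta$ and $|\tau-1|\le\eta$. Therefore
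\[
\E v(\zeta)\le\E v(X')+2\eta\Lip v\le\E v(X)+3\eta\Lip v<(L-1)!!-\delta/2,
\]
contrary to the choice of $B$.
\end{proof}

\subsection{Transport to a manifold}
Let $T$ be a diffeomorphism of a compact Riemannian manifold $M$. By a \emph{coding} we mean an injective map $\kappa:\Sigma\to M$ that is Lipschitz for some $d_\theta$ and satisfies $T\circ\kappa=\kappa\circ\sigma$. It is a homeomorphism onto $\Lambda:=\kappa(\Sigma)$.

\begin{lemma}\label{lem:transport}
For every coding $\kappa$ there is $f_0\in\C^\infty(M)$ such that, for each $R\ge2$ and $\nu$ as in Theorem~\ref{thm:C}, the measure $\mu:=\kappa_*\nu$ is $T$-invariant and satisfies items \textup{(i)--(vi)} of Theorem~\ref{thm:A}.
\end{lemma}

\begin{proof}
The sets $\kappa\{\omega_0=\pm1\}$ are compact and disjoint, so some smooth $f_0$ equals $\pm1$ on them. Then $f_0\circ T^i\circ\kappa=Z_i$ for all $i$. Also $\|f\circ\kappa\|_\theta\le C_1\|f\|_{\C^1}$ for a constant $C_1$ and all $f\in\C^1(M)$. Invariance and all items except (v) are therefore read off from Theorem~\ref{thm:C}.

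For centred $f\in\C^1(M)$, expanding the square and using \eqref{eq:mixing} with $s=2$ gives $\|S_nf\|_{L^2}\le C_2\sqrt n\,\|f\|_{\C^1}$, with $C_2$ independent of $f$ and $n$. Taking $f=g-\mu(g)-f_0$, we find that $X_n:=S_nf_0/\sqrt n$ and $X_n':=S_n(g-\mu(g))/\sqrt n$ satisfy $\|X_n'-X_n\|_{L^2}\le2C_2\|g-f_0\|_{\C^1}$. Item (v) now follows from Lemma~\ref{lem:stable} and items (i) and (iv) of Theorem~\ref{thm:C}.
\end{proof}

\subsection{Realisation on the torus}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\lambda>1$ be the larger eigenvalue of $A$, and write $|\cdot|$ for the distance to $0$ in $\T^2$. Split $(1,0)=z_s+z_u$ along the stable and unstable lines, which are orthogonal and have irrational slopes. The point $z\in\T^2$ represented by both $z_s$ and $-z_u$ is nonzero, and $|A^nz|\le\lambda^{-|n|}$ for all $n\in\Z$. Choose $k_0\ge2$ so that $\theta:=\lambda^{-k_0}$ satisfies $2\theta/(1-\theta)<|z|$. With $T=A^{k_0}$, put
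\[
\kappa(\omega):=\sum_{i:\,\omega_i=1}T^{-i}z\in\T^2 .
\]
Since $|T^{-i}z|\le\theta^{|i|}$, this map is $d_\theta$-Lipschitz, and clearly $T\circ\kappa=\kappa\circ\sigma$. If $\omega_0\ne\omega_0'$, then $|\kappa(\omega)-\kappa(\omega')|\ge|z|-2\theta/(1-\theta)>0$. By equivariance, $\kappa$ is injective. Thus $\kappa$ is a coding, and its image is hyperbolic because $T$ is Anosov. Apply Lemma~\ref{lem:transport}. The last assertion holds because the Fej\'er means of $f_0$ converge to $f_0$ in $\C^1(\T^2)$.
\end{proof}

\subsection{Realisation with a physical measure}
The following statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:physical}
Let $M$ be a nonempty compact smooth surface without boundary, and let $\nu$ be an ergodic $\sigma$-invariant probability measure. There are a $\C^\infty$ diffeomorphism $T$ of $M$, a coding $\kappa$ whose image is hyperbolic, and a nonempty open set $W$ such that \eqref{eq:basin} holds with $\mu=\kappa_*\nu$.
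\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:C}(ii), any two cylinders become independent once one of them is shifted far enough. Hence $\nu$ is mixing, and so ergodic. Combine Proposition~\ref{prop:physical} with Lemma~\ref{lem:transport}.
\end{proof}

\part{Probabilistic construction}\label{part:prob}

\subsection*{Sketch of the construction}
At every scale we place random centres in $\Z$, and around each centre we put $L$ functions of Haar type with disjoint supports. Because these functions have sum zero, different scales are almost orthogonal. White noise can therefore be written as a combination of them with independent Gaussian coefficients, plus an independent Gaussian remainder. We condition the $L$ coefficients at each centre to have negative product, and we let $Z$ be the sign of the resulting process.

The conditioning at a centre is invisible on any set that misses one of the $L$ supports. This gives the independence and mixing properties. A long interval can meet all $L$ supports. The functions are odd about their centre, and this makes every centre contribute to the $L$-th moment of $S_n$ with the same sign.

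\section{Haar functions at random centres}\label{sec:haar}

From now on $L=2R+2$ is fixed, and $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $\ell^2(\Z)$. For $k\ge0$ set
\[
q:=5L,\qquad r_k:=q^k,\qquad a_k:=\frac1{2\sqrt{r_{k+1}}}.
\]
Let $U=(U_{k,x})_{k\ge0,\,x\in\Z}$ be independent labels, uniform on $[0,1]$. Call $\gamma=(k,x)$ a \emph{centre of level $k$} if
\[
U_{k,x}>U_{k,y}\qquad\text{whenever }0<|y-x|\le r_{k+1}.
\]
This is Mat\'ern's hard-core rule~\cite{Matern}. Let $\Gamma$ be the set of all centres. Distinct centres of level $k$ are more than $r_{k+1}$ apart, and by symmetry
\begin{equation}\label{eq:density}
\mathbb P\big((k,x)\in\Gamma\big)=\frac1{2r_{k+1}+1}\ge\frac1{3qr_k}.
\end{equation}

For $\gamma=(k,x)\in\Gamma$ and $1\le i\le L$, define
\[
J_{k,i}:=[2ir_k,(2i+1)r_k)\cap\Z,\qquad f_{\gamma,i}:=\one_{x+J_{k,i}}-\one_{x-J_{k,i}},\qquad u_{\gamma,i}:=a_kf_{\gamma,i}.
\]
The $2L$ intervals $x\pm J_{k,i}$ are the \emph{blocks} of $\gamma$ (Figure~\ref{fig:blocks}). Each has $r_k$ points and lies in the \emph{hull} $\{j\in\Z:|j-x|<(2L+1)r_k\}$ of $\gamma$.

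\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.6cm,y=.5cm,font=\small]
\draw (-9.8,0)--(9.8,0);
\foreach \n in {1,...,4}{
  \draw[fill=black!10] (2*\n,0) rectangle (2*\n+1,1);
  \draw[fill=black!10] (-2*\n,0) rectangle (-2*\n-1,-1);
  \node at (2*\n+.5,.5) {$\n$};
  \node at (-2*\n-.5,-.5) {$\n$};}
\fill (0,0) circle (1.5pt);
\node[below] at (0,0) {$x$};
\end{tikzpicture}
\caption{The first four functions at a centre. The function $f_{\gamma,i}$ equals $1$ on the right block marked $i$ and $-1$ on the left one.}
\label{fig:blocks}
\end{figure}

\begin{lemma}\label{lem:geometry}
The following hold for every realisation of $U$.
\begin{enumerate}
\item The hulls of level $k$ are pairwise disjoint and have diameter less than $r_{k+1}$.
\item Distinct blocks of level $k$ are at distance greater than $r_k$.
\item $\prod_{i=1}^L\ip{\one_I}{f_{\gamma,i}}\ge0$ for every interval $I$ and every $\gamma\in\Gamma$.
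\end{enumerate}
\end{lemma}

\begin{proof}
A hull of level $k$ has diameter less than $(4L+2)r_k<r_{k+1}$, and two such hulls are at distance greater than $r_{k+1}-(4L+2)r_k\ge r_k$. Two blocks of one centre are at distance at least $r_k+1$. This proves (i) and (ii).

For (iii), let $\gamma=(k,x)$. If the midpoint of $I$ is at least $x$, then $\one_I(x+j)\ge\one_I(x-j)$ for all $j>0$, so all $L$ factors are nonnegative. Otherwise they are all nonpositive, and $L$ is even.
\end{proof}

The next lemma is an instance of Schur's test.

\begin{lemma}\label{lem:bessel}
For every realisation of $U$ and every $t\in\ell^2(\Z)$,
\[
\sum_{\gamma\in\Gamma}\sum_{i=1}^L\ip t{u_{\gamma,i}}^2\le\frac12\|t\|^2 .
\]
\end{lemma}

\begin{proof}
For $\alpha=(\gamma,i)$ of level $k$, let $e_\alpha:=f_\alpha/\sqrt{2r_k}=\sqrt{2q}\,u_\alpha$. This is a unit vector, and it is orthogonal to the other $e_\beta$ of level $k$. If $\beta$ has level $\ell\ne k$, then
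\[
|\ip{e_\alpha}{e_\beta}|\le\frac{2\min\{r_k,r_\ell\}}{2\sqrt{r_kr_\ell}}=q^{-|k-\ell|/2}.
\]
Fix $\alpha$ and $\ell$, and count the $\beta$ for which this inner product is nonzero. If $\ell>k$, there is at most one, since $\supp f_\alpha$ has diameter less than $r_\ell$ and so meets at most one block of level $\ell$. If $\ell<k$, then $f_\alpha$ must be nonconstant on the hull belonging to $\beta$, because $f_\beta$ has sum zero. As $f_\alpha$ has four jumps, this leaves at most four hulls of level $\ell$, hence at most $4L$ indices $\beta$. Consequently
\[
\sum_\beta|\ip{e_\alpha}{e_\beta}|\le1+(4L+1)\sum_{d\ge1}q^{-d/2}\le4L+2\le q .
\]
Put $c_\alpha:=\ip t{e_\alpha}$ and sum over any finite set of indices. Using $2|c_\alpha c_\beta|\le c_\alpha^2+c_\beta^2$, we obtain
\[
\Big(\sum c_\alpha^2\Big)^2=\Big\langle t,\sum c_\alpha e_\alpha\Big\rangle^2\le\|t\|^2\sum_{\alpha,\beta}|c_\alpha c_\beta|\,|\ip{e_\alpha}{e_\beta}|\le q\|t\|^2\sum c_\alpha^2 .
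\]
Thus $\sum c_\alpha^2\le q\|t\|^2$, and dividing by $2q$ gives the claim.
\end{proof}

\section{The stationary process}\label{sec:process}

Let $\xi=(\xi_1,\dots,\xi_L)$ be a standard Gaussian vector conditioned on $\xi_1\cdots\xi_L<0$. Its density with respect to the standard Gaussian measure is $1-\prod_i\sgn\xi_i$, where we set $\sgn0:=1$. Hence, with $\zeta$ a standard Gaussian variable and $b\in\R^L$,
\begin{equation}\label{eq:xi}
\E e^{\ii b\cdot\xi}=e^{-|b|^2/2}\Big(1-\prod_{i=1}^L\chi(b_i)\Big),\qquad\text{where }\chi(y):=e^{y^2/2}\,\E\big[e^{\ii y\zeta}\sgn\zeta\big].
\end{equation}
Note that $\chi(0)=0$. In particular, each $\xi_i$ is standard Gaussian.

Conditionally on $U$, take independent copies $(\xi_{\gamma,i})_{1\le i\le L}$ of $\xi$, one for each $\gamma\in\Gamma$. Independently of these, take a centred Gaussian process $Y=(Y_j)_{j\in\Z}$ with
\begin{equation}\label{eq:Y}
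\Var\big(\ip tY\mid U\big)=\|t\|^2-\sum_{\gamma,i}\ip t{u_{\gamma,i}}^2\qquad\text{for finitely supported }t:\Z\to\R.
\end{equation}
Such a process exists because, by Lemma~\ref{lem:bessel}, the right-hand side is a positive definite quadratic form. Define
\begin{equation}\label{eq:process}
G_j:=Y_j+\sum_{\gamma,i}\xi_{\gamma,i}\,u_{\gamma,i}(j)\qquad\text{and}\qquad Z_j:=\sgn G_j .
\end{equation}
The series has at most one nonzero term per level and $\sum_ka_k<\infty$, so it converges absolutely almost surely. Let $\nu$ be the law of $(Z_j)_{j\in\Z}$.

Say that a finite set $E\subset\Z$ \emph{activates} $\gamma\in\Gamma$ if it meets each of the $L$ disjoint sets $\supp f_{\gamma,i}$. If $\gamma$ has level $k$, this forces $|E|\ge L$ and, by Lemma~\ref{lem:geometry}(ii), $\diam E>r_k$. So $E$ activates only finitely many centres.

\begin{proposition}\label{prop:formula}
For every finitely supported $t:\Z\to\R$,
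\begin{equation}\label{eq:formula}
\E\big[e^{\ii\ip tG}\mid U\big]=e^{-\|t\|^2/2}\prod_{\gamma\in\Gamma}\Phi_\gamma(t),\qquad\text{where }\Phi_\gamma(t):=1-\prod_{i=1}^L\chi\big(\ip t{u_{\gamma,i}}\big).
\end{equation}
Moreover, $\Phi_\gamma(t)=1$ unless $\supp t$ activates $\gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq:xi}, the centre $\gamma$ contributes the factor $\exp\big(-\frac12\sum_i\ip t{u_{\gamma,i}}^2\big)\Phi_\gamma(t)$. By \eqref{eq:Y}, these exponentials and the contribution of $Y$ multiply to $e^{-\|t\|^2/2}$. The last assertion holds because $\chi(0)=0$.
\end{proof}

The right-hand side of \eqref{eq:formula} is a measurable function of finitely many labels. In particular, the conditional law of $G$ depends measurably on $U$, as is needed to define $\nu$.

\begin{corollary}\label{cor:basic}
The measure $\nu$ is $\sigma$-invariant and has full support. Any $L-1$ coordinates are independent and uniform on $\{-1,1\}$.
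\end{corollary}

\begin{proof}
Translating both $t$ and the labels leaves the right-hand side of \eqref{eq:formula} unchanged. The labels are stationary, so $G$ is stationary. Given $U$, the restriction of $G$ to a finite set is a nondegenerate Gaussian vector plus an independent vector, so every sign pattern has positive probability. Finally, a set of $L-1$ points activates no centre, so on such a set $G$ is a standard Gaussian vector.
\end{proof}

\section{Exponential mixing of order \texorpdfstring{$2R+1$}{2R+1}}\label{sec:mixing}

\begin{proposition}\label{prop:windows}
Item \textup{(ii)} of Theorem~\ref{thm:C} holds with $K=4q$.
\end{proposition}

\begin{proof}
Let $m:=\max_a|I_a|$, and let $k\ge0$ be minimal with $r_k\ge m$. Then $r_k\le qm$, so the intervals are more than $4r_k$ apart. Take $t=t_1+\dots+t_s$, with $t_a$ supported in $I_a$.

If $\gamma$ has level at least $k$, each interval meets at most one block of $\gamma$, by Lemma~\ref{lem:geometry}(ii). Since $s<L$, their union does not activate $\gamma$, and $\Phi_\gamma(t)=\Phi_\gamma(t_a)=1$ for all $a$. If $\gamma$ has level less than $k$, its hull has diameter less than $r_k$ and meets at most one interval. In both cases $\Phi_\gamma(t)=\prod_a\Phi_\gamma(t_a)$. Hence \eqref{eq:formula} gives
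\[
\E\big[e^{\ii\ip tG}\mid U\big]=\prod_{a=1}^s\E\big[e^{\ii\ip{t_a}G}\mid U\big].
\]
The $a$-th factor involves only centres of level less than $k$ within distance $r_k$ of $I_a$. It is therefore a function of the labels $U_{\ell,y}$ with $\dist(y,I_a)\le2r_k$. These sets of labels are disjoint for different $a$, so the factors are independent. Taking expectations shows that the restrictions of $G$ to $I_1,\dots,I_s$ are jointly independent, and the same follows for $Z$.
\end{proof}

The passage to Lipschitz observables is the usual approximation by cylinder functions, as in~\cite{BCC}.

\begin{proposition}\label{prop:holder}
For $2\le s\le L-1$, $F_1,\dots,F_s\in\mathcal F_\theta$ and $0\le n_1<\dots<n_s$,
\[
\left|\nu\Big(\prod_{i=1}^sF_i\circ\sigma^{n_i}\Big)-\prod_{i=1}^s\nu(F_i)\right|\le2s\,\theta^{\frac{\Delta(\mathbf n)}{2K+2}-\frac12}\prod_{i=1}^s\|F_i\|_\theta .
\]
\end{proposition}

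\begin{proof}
The bound is trivial if $\Delta(\mathbf n)<K+1$. Otherwise let $\ell\ge0$ be the largest integer with $(K+1)(2\ell+1)\le\Delta(\mathbf n)$. Let $F_i'(\omega)$ be the value of $F_i$ at the sequence equal to $\omega$ on $[-\ell,\ell]$ and to $1$ elsewhere. Then $\|F_i'\|_\infty\le\|F_i\|_\theta$ and $\|F_i-F_i'\|_\infty\le\theta^{\ell+1}\|F_i\|_\theta$.

The intervals $[n_i-\ell,n_i+\ell]$ are more than $K(2\ell+1)$ apart. By Proposition~\ref{prop:windows}, the left-hand side vanishes for $F_1',\dots,F_s'$. Replacing the $F_i'$ by the $F_i$ one at a time changes each of its two terms by at most $s\theta^{\ell+1}\prod_i\|F_i\|_\theta$. By maximality, $\ell+1>\Delta(\mathbf n)/(2K+2)-1/2$.
\end{proof}

\section{Failure of the CLT and of exponential mixing of order \texorpdfstring{$2R+2$}{2R+2}}\label{sec:failure}

Both failures follow from an exact formula for the $L$-point correlations. We use Sheppard's identity~\cite{Sheppard}: if $\zeta,\zeta'$ are jointly Gaussian standard variables with correlation $\rho$, then $\E[\sgn\zeta\,\sgn\zeta']=\frac2\pi\arcsin\rho$. Put
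\begin{equation}\label{eq:beta}
\beta_k:=\frac2\pi\arcsin a_k\ge\frac1{\pi\sqrt{r_{k+1}}}.
\end{equation}

\begin{lemma}\label{lem:correlation}
For every set $E\subset\Z$ of $L$ points,
\begin{equation}\label{eq:correlation}
\E\Big[\prod_{j\in E}Z_j\,\Big|\,U\Big]=-\sum_{\gamma=(k,x)\in\Gamma}\beta_k^L\prod_{i=1}^L\ip{\one_E}{f_{\gamma,i}} .
\end{equation}
\end{lemma}

\begin{proof}
Only activated centres contribute to the sum. If $E$ activates $\gamma=(k,x)$, then $E$ consists of one point $j_i$ from each $\supp f_{\gamma,i}$. Lemma~\ref{lem:geometry} then gives $r_k<\diam E<r_{k+1}$. This determines $k$, and it determines $\gamma$ because the hulls of level $k$ are disjoint. So at most one centre is activated.

If there is none, then given $U$ the vector $(G_j)_{j\in E}$ is standard Gaussian, and both sides vanish. Otherwise put $\varepsilon_i:=f_{\gamma,i}(j_i)=\ip{\one_E}{f_{\gamma,i}}\in\{-1,1\}$. By \eqref{eq:formula}, the conditional characteristic function of $(G_{j_i})_i$ is $b\mapsto e^{-|b|^2/2}\big(1-\prod_i\chi(\varepsilon_ia_kb_i)\big)$. By \eqref{eq:xi}, this is also the characteristic function of
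\[
\Big(\varepsilon_ia_k\xi_i+\sqrt{1-a_k^2}\,\zeta_i\Big)_{1\le i\le L},
\]
where $(\zeta_i)$ is a standard Gaussian vector independent of $\xi$. Integrate the product of the signs of these coordinates against the density $1-\prod_i\sgn\xi_i$. The term $1$ contributes zero. The other term factorises, and by Sheppard's identity it contributes $-\prod_i(\varepsilon_i\beta_k)$.
\end{proof}

\subsection{The moment deficit}

\begin{proposition}\label{prop:moment}
For every $n\ge q$,
\[
\E\Big(\frac{S_n}{\sqrt n}\Big)^L\le(L-1)!!-\delta,\qquad\text{where }\delta:=\frac{L!}{3q\,\pi^Lq^{3L/2}}.
\]
\end{proposition}

\begin{proof}
Let $I:=[0,n)\cap\Z$, and let $S_n'$ be a sum of $n$ independent uniform signs. Each moment of a uniform sign lies between $0$ and the corresponding standard Gaussian moment, so expanding the power gives $\E(S_n')^L\le(L-1)!!\,n^{L/2}$. In the expansions of $\E S_n^L$ and $\E(S_n')^L$, the terms with a repeated index agree, by Corollary~\ref{cor:basic}. The other terms vanish for $S_n'$. Hence
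\[
\E(S_n')^L-\E S_n^L=-L!\sum_{E\subset I,\ |E|=L}\E\prod_{j\in E}Z_j=L!\;\E\sum_{\gamma=(k,x)\in\Gamma}\beta_k^L\prod_{i=1}^L\ip{\one_I}{f_{\gamma,i}} .
\]
The second equality is \eqref{eq:correlation} summed over $E$: the supports of $f_{\gamma,1},\dots,f_{\gamma,L}$ are disjoint, so expanding the last product lists each activating set $E\subset I$ once.

By Lemma~\ref{lem:geometry}(iii), every term on the right is nonnegative. Choose $k$ with $r_{k+1}\le n<r_{k+2}$, and keep only the centres $(k,x)$ with $0\le x<r_k$. Their right blocks lie in $I$ and their left blocks miss $I$, so each has product $r_k^L$. By \eqref{eq:density}, their expected number is at least $1/(3q)$. Finally, \eqref{eq:beta} gives $\beta_kr_k\ge\pi^{-1}\sqrt{r_k/q}\ge\pi^{-1}\sqrt{n/q^3}$. The right-hand side is thus at least $\delta n^{L/2}$.
\end{proof}

\subsection{A slowly decaying correlation}

\begin{proposition}\label{prop:slow}
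Let $N\ge q$, choose $k$ with $r_{k+1}\le N<r_{k+2}$, and put $n_i:=2ir_k$ for $1\le i\le L$. Then
\[
n_L<N,\qquad\Delta(\mathbf n)\ge\frac N{q^2}\qquad\text{and}\qquad-\E[Z_{n_1}\cdots Z_{n_L}]\ge\frac{N^{-L/2}}{3q\,\pi^L}.
\]
\end{proposition}

\begin{proof}
The first two inequalities are immediate. The set $E:=\{n_1,\dots,n_L\}$ has $r_k<\diam E<r_{k+1}$, so it can activate only a centre $\gamma=(k,x)$ of level $k$. In that case every $n_i$ lies in a block of $\gamma$, hence at distance at least $2r_k$ from $x$. Consecutive $n_i$ differ by $2r_k$, so they all lie on the same side of $x$. As $L$ is even, the product in \eqref{eq:correlation} equals $1$.

Every centre $(k,x)$ with $-r_k<x\le0$ is activated, since $n_i\in x+J_{k,i}$ for all $i$. By \eqref{eq:density} and \eqref{eq:beta},
\[
-\E[Z_{n_1}\cdots Z_{n_L}]\ge\frac{\beta_k^L}{3q}\ge\frac{N^{-L/2}}{3q\,\pi^L}.\qedhere
\]
\end{proof}

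\begin{proof}[Proof of Theorem~\ref{thm:C}]
Corollary~\ref{cor:basic} gives invariance, full support and (i). Items (ii) and (iii) are Propositions~\ref{prop:windows} and~\ref{prop:holder}. By (i), $S_n/\sqrt n$ has mean $0$ and variance $1$, so (iv) follows from Proposition~\ref{prop:moment} and Lemma~\ref{lem:stable} with $X_n'=X_n$. Proposition~\ref{prop:slow} gives the bounds in (v). For large $N$ they contradict \eqref{eq:mixing} with $s=L$ and all observables equal to the centred function $Z_0\in\mathcal F_\theta$.
\end{proof}

\appendix

\section{A physical measure with prescribed symbolic law}\label{app}

We prove Proposition~\ref{prop:physical}. From~\cite[Appendix~A]{BCC} we take the idea of adding to an affine horseshoe a return branch that exchanges the two axes, and of steering the returns by superpolynomially small bumps. We make two simplifications. Every excursion begins and ends near a fixed point, so consecutive itineraries need not be matched recursively; long stays near a fixed point are also used in~\cite{CV,KS}. In addition, the bumps enter through a function of one variable in a map of H\'enon form, which is invertible whatever their size.

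We use the disc theorem~\cite[Chapter~8, Theorem~3.1]{Hirsch}: two orientation-preserving smooth embeddings of a closed disc in a connected oriented surface without boundary differ by a compactly supported diffeomorphism of the surface.

\begin{proof}[Proof of Proposition~\ref{prop:physical}]
By Birkhoff's theorem we may fix $\omega\in\Sigma$ whose time averages converge to $\nu(g)$ for every continuous $g$. For $a=\pm1$, let $\phi_a(u):=(u+3a)/4$. This map fixes $a$ and sends $[-1,1]$ into itself. With $Q:=[-2,2]$, consider three rectangles and three maps,
\begin{align*}
D_a&:=\phi_a(Q)\times Q,& T_a(x,y)&:=\big(\phi_a^{-1}(x),\phi_a(y)\big)\qquad(a=\pm1),\\
D_0&:=[-\tfrac15,\tfrac15]\times Q,& T_0(x,y)&:=\big(F(x)-y,\,x/16\big),
\end{align*}
where the smooth function $F:\R\to\R$ is chosen in Step~1.

\medskip\noindent\textbf{Step 1.} \emph{An orbit and the function $F$.}
For $k\ge10$, put $h_k:=\lfloor\sqrt k\rfloor$, and define times by $t_{10}:=0$ and $t_{k+1}:=t_k+k+1$. The $k$-th itinerary is the word $(w_0,\dots,w_{k-1})$, depending on $k$, given by
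\[
w_j:=\omega_{t_k+j}\quad\text{if }h_k\le j<k-h_k,\qquad w_j:=1\quad\text{otherwise}.
\]
For $0\le j\le k$, define a point of $[-1,1]^2$ by
\[
p_{k,j}:=\Big(\phi_{w_j}\circ\dots\circ\phi_{w_{k-1}}\big(\tfrac1k\big),\ \phi_{w_{j-1}}\circ\dots\circ\phi_{w_0}\big(\tfrac1{16(k-1)}\big)\Big),
\]
an empty composition being the identity. Then $T_{w_j}(p_{k,j})=p_{k,j+1}$ for $j<k$. Write $p_{k,0}=\big(x_k,\frac1{16(k-1)}\big)$ and $p_{k,k}=\big(\frac1k,y_k\big)$. The itinerary begins and ends with $h_k$ ones, so $x_k$ and $y_k$ are within $2\cdot4^{-h_k}$ of $1$.

Take a smooth $\psi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put
\[
F(x):=2+\sum_{k\ge10}(x_{k+1}+y_k-2)\,\psi\big(8k^2(x-\tfrac1k)\big).
\]
For each $m\ge0$, the $m$-th derivative of the $k$-th term is $O(k^{2m}4^{-\sqrt k})$, so $F$ is smooth. The terms have disjoint supports, since $\frac1{4k^2}+\frac1{4(k+1)^2}<\frac1k-\frac1{k+1}$. As $2^k\ge8k^2$ for $k\ge10$, it follows that
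\begin{equation}\label{eq:plateau}
F(x)=x_{k+1}+y_k\qquad\text{whenever }|x-\tfrac1k|\le2^{-k}.
\end{equation}
In particular, $T_0(p_{k,k})=p_{k+1,0}$.

\medskip\noindent\textbf{Step 2.} \emph{The diffeomorphism and the coding.}
The maps $T_{-1},T_0,T_1$ are orientation-preserving diffeomorphisms of $\R^2$. Since $\phi_{\pm1}(Q)=\pm[\frac14,\frac54]$, the three rectangles are pairwise disjoint. So are their images, because $T_{\pm1}(D_{\pm1})=Q\times\phi_{\pm1}(Q)$ and $T_0(D_0)\subset\R\times[-\frac1{80},\frac1{80}]$. Enlarge the rectangles slightly to smooth closed discs with the same disjointness properties. Apply the disc theorem three times, each time in the connected complement of the image discs already placed. This gives a compactly supported diffeomorphism $T$ of $\R^2$ equal to $T_a$ near $D_a$ for $a=-1,0,1$. Identify $\R^2$ with a chart of $M$ and extend $T$ by the identity.

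For $\eta\in\Sigma$, put
\[
\kappa(\eta):=\Big(\sum_{i\ge0}\frac{3\eta_i}{4^{i+1}},\ \sum_{i\ge0}\frac{3\eta_{-i-1}}{4^{i+1}}\Big).
\]
For every $m\ge0$,
\begin{equation}\label{eq:cylinder}
\kappa(\eta)\in\phi_{\eta_0}\circ\dots\circ\phi_{\eta_{m-1}}([-1,1])\times\phi_{\eta_{-1}}\circ\dots\circ\phi_{\eta_{-m}}([-1,1]).
\end{equation}
These squares have side $2\cdot4^{-m}$, and they are disjoint for different words $(\eta_{-m},\dots,\eta_{m-1})$. Thus $\kappa$ is injective and $d_{1/4}$-Lipschitz. Also $\kappa(\eta)\in D_{\eta_0}$, which gives $T\circ\kappa=\kappa\circ\sigma$ and $DT=\operatorname{diag}(4,\frac14)$ on $\kappa(\Sigma)$. So $\kappa$ is a coding with hyperbolic image.

\medskip\noindent\textbf{Step 3.} \emph{An open set follows the orbit.}
Let $B_{k,j}$ be the closed rectangle centred at $p_{k,j}$ with half-width $4^j8^{-k}$ and half-height $4^{-j}2^{-k-3}$. Both are at most $2^{-k}<\frac14$. For $j<k$, the centre lies in $\phi_{w_j}([-1,1])\times[-1,1]$. Hence $B_{k,j}\subset D_{w_j}$ and $T(B_{k,j})=B_{k,j+1}$.

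The last rectangle $B_{k,k}$ lies in $D_0$, and by \eqref{eq:plateau} the function $F$ is constant on its horizontal projection. Its image is therefore the rectangle centred at $p_{k+1,0}$ with half-width $4^{-k}2^{-k-3}=8^{-k-1}$ and half-height $2^{-k}/16=2^{-k-4}$. This is $B_{k+1,0}$. So the interior $W$ of $B_{10,0}$ satisfies
\[
T^{t_k+j}(W)\subset B_{k,j}\qquad\text{for all }k\ge10\text{ and }0\le j\le k.
\]

\medskip\noindent\textbf{Step 4.} \emph{Time averages.}
Let $n=t_k+j$ with $2h_k\le j\le k-2h_k$. Then $w_{j+i}=\omega_{n+i}$ for $-h_k\le i<h_k$. So $p_{k,j}$ lies in the square \eqref{eq:cylinder} with $\eta=\sigma^n\omega$ and $m=h_k$. Each point of $T^n(W)$ is thus within $2\cdot4^{-h_k}+2^{-k}$ of $\kappa(\sigma^n\omega)$ in both coordinates. At most $4h_k$ of the $k+1$ times in $[t_k,t_{k+1})$ are excluded, so the excluded times have density zero.

For $g\in\C^0(M)$, uniform continuity now shows that the bounded sequence
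\[
\sup_{y\in W}\big|g(T^ny)-g(\kappa(\sigma^n\omega))\big|
\]
tends to zero outside a set of times of density zero. Its Ces\`aro averages therefore tend to zero. The averages of $g(\kappa(\sigma^n\omega))$ converge to $\nu(g\circ\kappa)=\mu(g)$ by the choice of $\omega$, and \eqref{eq:basin} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCC} B.~Bassols Cornudella and M.~M. Castro, \emph{Finite-order exponential mixing does not imply the central limit theorem}, arXiv preprint, October 2026.

\bibitem{BG} M.~Bj\"orklund and A.~Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. \textbf{141} (2020), 457--482.

\bibitem{Bradley} R.~C. Bradley, \emph{A strictly stationary, ``causal,'' 5-tuplewise independent counterexample to the central limit theorem}, ALEA \textbf{7} (2010); arXiv:0911.2905.

\bibitem{BP} R.~C. Bradley and A.~R. Pruss, \emph{A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem}, Stochastic Process. Appl. \textbf{119} (2009), 3300--3318; arXiv:0810.1707.

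\bibitem{CV} E.~Colli and E.~Vargas, \emph{Non-trivial wandering domains and homoclinic bifurcations}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1657--1681.

\bibitem{DDKN} D.~Dolgopyat, C.~Dong, A.~Kanigowski and P.~N\'andori, \emph{Flexibility of statistical properties for smooth systems satisfying the central limit theorem}, Invent. Math. \textbf{230} (2022), 31--120.

\bibitem{DKRH} D.~Dolgopyat, A.~Kanigowski and F.~Rodriguez Hertz, \emph{Exponential mixing implies Bernoulli}, Ann. of Math. (2) \textbf{199} (2024), 1225--1292.

\bibitem{FWY} H.~F\"ollmer, C.-T. Wu and M.~Yor, \emph{On weak Brownian motions of arbitrary order}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 447--487.

\bibitem{Hirsch} M.~W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{HL} A.~E. Holroyd and T.~M. Liggett, \emph{Finitely dependent coloring}, Forum Math. Pi \textbf{4} (2016), e9.

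\bibitem{Janson} S.~Janson, \emph{Some pairwise independent sequences for which the central limit theorem fails}, Stochastics \textbf{23} (1988), 439--448.

\bibitem{KLNSV} S.~Kiriki, X.~Li, Y.~Nakano, T.~Soma and E.~Vargas, \emph{Takens' Last Problem and strong pluripotency}, arXiv:2404.17932.

\bibitem{KS} S.~Kiriki and T.~Soma, \emph{Takens' last problem and existence of non-trivial wandering domains}, Adv. Math. \textbf{306} (2017), 524--588; arXiv:1503.06258.

\bibitem{Matern} B.~Mat\'ern, \emph{Spatial Variation}, 2nd ed., Lecture Notes in Statistics 36, Springer, 1986.

\bibitem{Nguyen} L.~M. Nguyen Weakley, \emph{A strictly stationary, $M$-tuplewise independent counterexample to the central limit theorem}, arXiv:1210.4598.

\bibitem{Par} K.~R. Parthasarathy, \emph{Partially Gaussian stationary stochastic processes in discrete time}, arXiv:1210.7773.

\bibitem{Pruss} A.~R. Pruss, \emph{A bounded $N$-tuplewise independent and identically distributed counterexample to the CLT}, Probab. Theory Related Fields \textbf{111} (1998), 323--332.

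\bibitem{Sheppard} W.~F. Sheppard, \emph{On the application of the theory of error to cases of normal distribution and normal correlation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{192} (1899), 101--167.

\bibitem{SV} N.~Sidorov and A.~Vershik, \emph{Bijective arithmetic codings of hyperbolic automorphisms of the 2-torus, and binary quadratic forms}, J. Dynam. Control Systems \textbf{4} (1998), 365--399; arXiv:math/9810085.

\end{thebibliography}

\end{document}
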